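\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}

\title[A short proof of the stability of ALE Ricci-flat manifolds]{A short proof of the stability of ALE Ricci-flat manifolds under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deruelle and Kr\"oncke that linearly stable, integrable ALE Ricci-flat manifolds are dynamically stable in $L^2\cap L^\infty$, including the decay estimate at infinity. The proof rests on one energy inequality and Gronwall's lemma, applied on time intervals determined by the dissipation. It uses no heat kernel estimates, Fredholm theory or implicit function theorem.
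\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a Ricci-flat manifold which is asymptotically locally Euclidean (ALE). The metric $g_0$ is a stationary point of the Ricci-DeTurck flow
\begin{equation}\label{flow}
\partial_tg=-2\Ric(g)+\Li_{V(g,g_0)}g,\qquad V(g,g_0)^l=g^{ij}\big(\Gamma(g)^l_{ij}-\Gamma(g_0)^l_{ij}\big).
\end{equation}
The linearization of \eqref{flow} at $g_0$ is the Lichnerowicz operator $L$. It has no spectral gap, and it may have a kernel. A stability proof must therefore show, without exponential decay, that the flow does not drift away along the nearby Ricci-flat metrics.

The purpose of this paper is to give a simple proof of the following theorem of Deruelle and Kr\"oncke \cite{DK}. The hypotheses are recalled in Section \ref{sec-analysis}.

\begin{theo}\label{main}
Let $(M^n,g_0)$ be a linearly stable and integrable ALE Ricci-flat manifold, and let $x_0\in M$. Given $\epsilon>0$, there is $\delta>0$ with the following property. Every metric $g\in\Bc_{L^2\cap L^\infty}(g_0,\delta)$ is the initial value of a complete Ricci-DeTurck flow $(g(t))_{t\geq0}$ which stays in $\Bc_{L^2\cap L^\infty}(g_0,\epsilon)$ and converges to an ALE Ricci-flat metric $g_\infty\in\Bc_{L^2\cap L^\infty}(g_0,\epsilon)$. The convergence holds in $W^{j,p}$ for all $j\geq0$ and $2<p\leq\infty$, and also for $p=2$ if $g_0$ is not flat.

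Moreover, with $C=C(g_0,x_0)$,
\begin{equation}\label{decay}
\|g(t)-g_0\|_{L^\infty(M\setminus B_{g_0}(x_0,\sqrt t))}\leq C\,t^{-n/4}\sup_{s\geq0}\|g(s)-g_0\|_{L^2(M)},\qquad t>0.
\end{equation}
\end{theo}

The strategy is as follows. Let $a(t)$ be the $L^2$ projection of $g(t)-g_0$ onto the fixed space $\ker_{L^2}L$. Integrability gives a stationary metric with the same projection, and we let $u(t)$ be the difference between $g(t)$ and that metric. An energy estimate shows that $D(t)\simeq\|\nabla u(t)\|_{L^2}$ is square integrable in time. This does not yet control $a(t)$, whose speed is only bounded linearly in $D$.

We then linearize at the stationary metric of time $s$, take an element of the kernel of the adjoint operator, and test the equation against this time-independent tensor. The result is
\[
|a(t)-a(s)|\leq C\big(D(s)+D(t)\big)+C\int_s^t\big(D^2+D\,|a-a(s)|\big)\,d\tau.
\]
Gronwall's lemma removes the last term as long as $\int D\leq2$. On the other hand, an interval on which $\int D=1$ contains a time at which $D\leq\int D^2$. Restarting the estimate at such times bounds the total drift by $\int_s^tD^2$ and two endpoint terms. The adjoint kernels at different times are never compared, so we need not know that they vary smoothly, or even continuously.

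Let us discuss the earlier proofs. In \cite{DK}, the reference metric is moved by the implicit function theorem so that the remainder stays orthogonal to a moving adjoint kernel. This requires sharp asymptotics for nearby Ricci-flat metrics, an index computation in weighted spaces, and a positivity estimate on moving subspaces. The bound \eqref{decay} is obtained there by a Nash-Moser iteration. Kr\"oncke and Petersen \cite{KP} treat perturbations in $L^p\cap L^\infty$, $1<p<n$, in the presence of a parallel spinor, by heat kernel estimates and a fixed point argument. Deruelle and Ozuch \cite{DO} use a \L ojasiewicz inequality.

The simplest proof known to us is that of Stolarski and Waldron \cite{SW}, who also avoid a moving reference metric. They establish a quantitative almost-orthogonality property of the Ricci-DeTurck tensor and deduce stability in weighted H\"older spaces from parabolic estimates. Further integral estimates then give stability and convergence in $L^p$. The decay of $\ker_{L^2}L$ is an input which they take from earlier work. The present proof works directly in $L^2$, needs no rate of decay in time, and includes the spatial decay that it uses. It does not give the additional results of \cite{KP,SW} for $p\neq2$ or for the Ricci flow without the DeTurck term.

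Several ingredients are borrowed. The energy method based on the Hardy inequality and on strong positivity of $-L$ is that of \cite{DK}, who adapt Devyver \cite{Dev}. The idea of testing against the adjoint kernel is also from \cite{DK}. Freezing a reference metric on successive intervals goes back to Cheeger-Tian \cite{CT} and \v Se\v sum \cite{Ses}. A divergence condition is used to improve decay in \cite{DK,KS}, and our version of this step is the moment identity behind the classical quadrupole formula. What appears to be new is the choice of intervals and the summation described above. No result of \cite{DK,KP,DO,SW} is used in the proof.

Section \ref{sec-ALE} contains the definitions, the standard results that we quote, and the estimates on stationary metrics. Section \ref{sec-flow} proves long time existence and convergence; its main step is Proposition \ref{drift}. Section \ref{sec-decay} proves \eqref{decay} and treats the flat case.

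\section{ALE spaces}\label{sec-ALE}

\subsection{Analysis on ALE spaces}\label{sec-analysis}
Norms, derivatives, traces and adjoints are taken with respect to $g_0$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_{L^2\cap L^\infty}=\|\cdot\|+\|\cdot\|_{L^\infty}$. Metrics are smooth, but no bound on the derivatives of the initial metric is assumed.

\begin{defn}
A complete connected manifold $(M^n,g_0)$ is \textbf{ALE} of order $\tau>0$ if the complement of a compact set is diffeomorphic to $(\RR^n\setminus B_R)/\Gamma$, where $\Gamma\subset\mathrm{SO}(n)$ is finite and acts freely on $\RR^n\setminus\{0\}$, and if in these coordinates $\partial^j(g_0-g_{\rm eucl})=O(|x|^{-\tau-j})$ for all $j\geq0$.
\end{defn}

Let $g_0$ be ALE and Ricci-flat, and let $L=\Delta+2\Rm(g_0)\ast$ act on symmetric $2$-tensors. Put $K=\ker_{L^2}L$, let $\Pi$ be the orthogonal projection onto $K$, and write $|a|=\|a\|$ for $a\in K$. Let $\mathcal U$ be the set of ALE metrics $g$ with $\Ric(g)=0$ and $\Li_{V(g,g_0)}g=0$, with the $L^2\cap L^\infty$ topology.

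\begin{defn}
The metric $g_0$ is \textbf{linearly stable} if $(Lu,u)\leq0$ for all $u\in C_0^\infty$. It is \textbf{integrable} if the map $\mathcal U\ni g\mapsto\Pi(g-g_0)\in K$ is a local diffeomorphism at $g_0$.
\end{defn}

We only use the following consequence of integrability. For every small $a\in K$ there is a tensor $k_a$, with $k_0=0$, such that
\begin{equation}\label{int}
g_0+k_a\in\mathcal U,\qquad\Pi k_a=a,\qquad\|k_a\|_{L^2\cap L^\infty}\to0\ \text{ as }a\to0.
\end{equation}

Until Section \ref{sec-decay} we assume that $g_0$ is not flat. Then $n\geq4$, and $\Gamma\neq\{1\}$ by the rigidity case of the Bishop-Gromov inequality. A Ricci-flat ALE metric has coordinates of order $n-1$ \cite{BKN}, and in fact of order $n$ \cite{KS}. Order $2$ is enough for us.

Fix a smooth function $\rho\geq1$ equal to $|x|$ near infinity, so that $|\nabla^j\Rm(g_0)|\leq C_j\rho^{-4-j}$. Fix $c_0\in(0,\frac12]$ such that on each ball $B_x=B(x,c_0\rho(x))$ the function $\rho$ is comparable to $\rho(x)$ and the metric $\rho(x)^{-2}g_0$ has uniformly bounded geometry of all orders. For a tensor $u$, set
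\[
|u|_1^2=|\nabla u|^2+\rho^{-2}|u|^2,\qquad\|u\|_{\Hc}^2=\int_M|u|_1^2,\qquad[u]=\sup_M\rho\,|u|_1.
\]
Let $\Hc$ be the Hilbert space of tensors, of a given type, with $\|u\|_\Hc<\infty$. Cutting off shows that $C_0^\infty$ is dense in $\Hc$. The Hardy inequality $\|\rho^{-1}f\|\leq C\|\nabla f\|$, $f\in C_0^\infty(M)$, holds because $\Ric(g_0)\geq0$, $n\geq3$ and the volume growth is Euclidean \cite[Theorem 2.23]{Min}. With Kato's inequality it gives
\begin{equation}\label{hardy}
\|u\|_\Hc\leq C\|\nabla u\|,\qquad u\in\Hc.
\end{equation}

Call an operator $A=\Delta+\sum_{l=0}^2\alpha_l\ast\nabla^l$ \emph{admissible} if $|\nabla^j\alpha_l|\leq C_j\rho^{l-4-j}$ for all $j$ and its second order part is $\gamma^{ij}\nabla_i\nabla_j$ with $\frac12g_0^{-1}\leq\gamma\leq2g_0^{-1}$. The formal adjoint $A^*$ is then admissible too. After one integration by parts, $(Au,\phi)$ is a bounded bilinear form on $\Hc$, and pairings are understood in this sense.

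The next proposition is the only decay estimate for linear equations that we need.

\begin{prop}\label{weighted}
Let $A$ be admissible and let $z\in\Hc$ be a symmetric $2$-tensor with $Az=0$. Then $z$ is smooth and $[z]+\|\rho\nabla^2z\|\leq C\|z\|_\Hc$. If in addition $|\dv z|\leq C\rho^{-2}|z|_1$, then
\[
\|\rho z\|\leq C\|z\|_\Hc.
\]
\end{prop}

\begin{proof}
Interior elliptic estimates on the rescaled ball $B_x$ give
\begin{equation}\label{ell}
\rho(x)^{2j}|\nabla^jz|^2(x)\leq C_j\,\rho(x)^{-n}\int_{B_x}|z|^2.
\end{equation}
The cases $j=0,1$ bound $[z]$. Dividing the case $j=2$ by $\rho(x)^2$ and integrating in $x$ bounds $\|\rho\nabla^2z\|$.

For the second claim, normalize $\|z\|_\Hc=1$. Cut $z$ off to the end and lift it to a $\Gamma$-invariant tensor $Z$ on $\RR^n$ which vanishes near the origin. The coefficient of $\partial^l$ in $A-\Delta_{\rm eucl}$ is $O(|x|^{l-4})$, and $\dv z-\dv_{\rm eucl}z=O(\rho^{-2}|z|_1)$. Hence
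\[
\|\partial Z\|+\big\||x|^3\Delta_{\rm eucl}Z\big\|+\big\||x|^2\dv_{\rm eucl}Z\big\|\leq C.
\]
Since $Z\in\dot H^1(\RR^n)$, its Fourier transform $\hat Z(\xi)$ is a locally integrable function. Put $F_{ij}=|\xi|^2\hat Z_{ij}$ and $W_i=\xi_m\hat Z_{mi}$. By Plancherel's theorem, $\|F\|_{H^3}+\|W\|_{H^2}\leq C$.

Differentiate the identity $G_i:=|\xi|^2W_i=\xi_mF_{mi}$ twice:
\[
\partial_jG_i=F_{ji}+\xi_m\partial_jF_{mi},\qquad
\partial_l\partial_jG_i=\partial_lF_{ji}+\partial_jF_{li}+\xi_m\partial_l\partial_jF_{mi}.
\]
As $F$ is symmetric, the sums $T_{lji}=\partial_lF_{ji}+\partial_jF_{li}$ determine $\partial F$ through $2\partial_lF_{ji}=T_{lji}+T_{lij}-T_{jil}$. Thus $|\partial F|\leq C(|\partial^2G|+|\xi||\partial^2F|)$ and $|F|\leq|\partial G|+|\xi||\partial F|$. For $\xi\neq0$ it follows that
\[
|\partial\hat Z|+\frac{|\hat Z|}{|\xi|}\leq C\Big(\frac{|\partial F|}{|\xi|^2}+\frac{|F|}{|\xi|^3}\Big)\leq C\Big(\frac{|\partial^2F|}{|\xi|}+|\partial^2W|+\frac{|\partial W|}{|\xi|}+\frac{|W|}{|\xi|^2}\Big).
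\]
The first three terms on the right are bounded in $L^2$, by the Euclidean Hardy inequality. The vector field $W$ is $\Gamma$-invariant, and $\Gamma$ fixes no nonzero vector, so $W$ has mean zero on the spheres centered at $0$. The Poincar\'e inequality on these spheres bounds the $L^2$ norm of the fourth term by that of the third.

The bound on $\hat Z/|\xi|$ allows us to cut off near $\xi=0$, so $\hat Z$ is bounded in $H^1(\RR^n)$. Therefore $\||x|Z\|\leq C$. On the remaining compact part of $M$ the claim is obvious.
\end{proof}

\subsection{An expansion of the Ricci-DeTurck operator}
Write $g=g_0+h$ and let $\Phi(h)$ be the right hand side of \eqref{flow}. By \cite[Lemma 2.1]{Shi},
\begin{equation}\label{Phi}
\Phi(h)=\nabla_i(g^{ij}\nabla_jh)+Q(h)(\nabla h,\nabla h)+R(h).
\end{equation}
Here $Q(h)$ is a bilinear form and $R(h)$ is linear in $\Rm(g_0)$. Their coefficients are universal smooth functions of $h$ for $|h|\leq\frac12$. Moreover $R(0)=0$, and $d\Phi_0=L$.

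\begin{lemma}\label{expansion}
If $[k],[k']\leq\frac14$, then
\begin{equation}\label{lip}
\big|(d\Phi_ku-d\Phi_{k'}u,\phi)\big|\leq C\,[k-k']\,\|u\|_\Hc\|\phi\|_\Hc.
\end{equation}
If in addition $|u|\leq\frac14$, then
\begin{equation}\label{quad}
\big|(\Phi(k+u)-\Phi(k)-d\Phi_ku,\phi)\big|\leq C\int_M\big(|u|_1^2|\phi|+|u||u|_1|\nabla\phi|\big).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{Phi} as $\dv X+Y$ with $X=g^{-1}\nabla h$. Then $\rho X$ and $\rho^2Y$ are smooth functions of $(h,\rho\nabla h)$, uniformly over $M$, which gives \eqref{lip}. Next, $X$ is linear and $Y$ is quadratic in $\nabla h$, while $|\nabla k|\leq\rho^{-1}$ and $|\Rm(g_0)|\leq C\rho^{-2}$. Their first order Taylor remainders at $k$ are therefore bounded by $C|u||u|_1$ and $C|u|_1^2$ respectively. This gives \eqref{quad}.
\end{proof}

We quote the local theory of \eqref{flow} from Shi \cite{Shi} and Simon \cite[Sections 4 and 5]{Sim}; see also \cite{SSS}. For every sufficiently small $\eta_0>0$ there are $\eta_1,T_0>0$ such that the following hold.
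\begin{enumerate}
\item[(S1)] If $\|h(0)\|_{L^\infty}\leq\eta_1$, there is a solution on $[0,T_0]$ with $|h|\leq\eta_0$, smooth for $t>0$ and continuous up to $t=0$. Such a solution on $[0,T]$ extends in the same class to $[0,T+T_0]$ whenever $\|h(T)\|_{L^\infty}\leq\eta_1$.
\item[(S2)] For any background metric, a smooth solution with $|h|\leq\eta_0$ on $B(x,1)\times[-1,0]$ satisfies $|\nabla^jh|\leq C_j$ on $B(x,\frac12)\times[-\frac14,0]$. The constants depend only on $n$, $j$ and bounds for the geometry of the ball.
\end{enumerate}
We fix a small $\eta_0$. From now on, a \emph{solution} is one as in (S1), so that $|h|\leq\eta_0$.

\begin{lemma}\label{local}
Let $h$ be a solution and $0<r\leq c_0\min\{\sqrt t,\rho(x)\}$. Then
\[
r^{2j}|\nabla^jh|^2(x,t)\leq C_j\,r^{-n-2}\int_{t-r^2}^t\int_{B(x,r)}|h|^2,\qquad j\geq0.
\]
\end{lemma}

\begin{proof}
Rescale so that $r=1$. By (S2) and \eqref{Phi}, on the smaller cylinder $h$ solves a linear system $\partial_th=g^{ij}\nabla_i\nabla_jh+\beta_1\ast\nabla h+\beta_0\ast h$ whose coefficients are bounded with all their derivatives. The claim is the standard interior estimate for such a system.
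\end{proof}

\subsection{The space of gauged ALE Ricci-flat metrics}
Let $\eta\in(0,\eta_0]$ be small. It will be decreased finitely many times, and the constants $c,C>0$ do not depend on it. By \eqref{int}, there is an open ball $\Bc\subset K$, centered at $0$ and of radius $\eta'\leq\eta$, on which $\|k_a\|_{L^2\cap L^\infty}\leq\eta$. Each $k_a$ is a stationary solution, so Lemma \ref{local} with $r=c_0\rho(x)$ gives
\begin{equation}\label{kdecay}
|\nabla^jk_a|\leq C_j\eta\,\rho^{-n/2-j}\leq C_j\eta\,\rho^{-2-j}.
\end{equation}
In particular $[k_a]\leq C\eta$, and $A_a:=d\Phi_{k_a}$ is admissible, uniformly in $a\in\Bc$.

The vector field $V(g_0+k_a,g_0)$ is a Killing field of a Ricci-flat metric, so its squared length is subharmonic. It tends to $0$ at infinity by \eqref{kdecay}. Hence
\begin{equation}\label{gauge}
V(g_0+k_a,g_0)=0.
\end{equation}
Diffeomorphism invariance now lets us apply Proposition \ref{weighted} to the adjoint kernel.

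\begin{lemma}\label{cokernel}
If $a\in\Bc$, $e\in\Hc$ and $A_a^*e=0$, then $[e]+\|\rho e\|\leq C\|e\|_\Hc$.
\end{lemma}

\begin{proof}
Let $\bar g=g_0+k_a$, and let $V'$ be the linearization of $V(\cdot,g_0)$ at $\bar g$. For a vector field $X$, put $SX=\Li_X\bar g$ and $PX=V'(SX)$. The linearized Ricci tensor at $\bar g$ vanishes on $SX$, so \eqref{gauge} gives $A_aS=SP$.

For $a=0$ we have $P=\Delta$. In general, by \eqref{kdecay}, the bilinear forms of $P$ and $\Delta$ on $\Hc$ differ by at most $C\eta$ in norm. Thus $P$ is negative definite on $\Hc$, by \eqref{hardy}.

Now consider
\[
(S^*e)_l=e^{ij}\nabla_l(k_a)_{ij}-2\nabla_i(\bar g_{lj}e^{ij}).
\]
It belongs to $\Hc$ by the first part of Proposition \ref{weighted}. For $X\in C_0^\infty$ we have $(PX,S^*e)=(A_aSX,e)=0$. Letting $X\to S^*e$ in $\Hc$ gives $S^*e=0$. By \eqref{kdecay}, this implies $|\dv e|\leq C\rho^{-2}|e|_1$, and the second part of Proposition \ref{weighted} applies.
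\end{proof}

By \eqref{ell}, $K\subset\Hc$ and $\|\kappa\|_\Hc\leq C|\kappa|$ on $K$. Lemma \ref{cokernel} with $a=0$ then gives
\begin{equation}\label{K}
K=\{e\in\Hc:Le=0\},\qquad\|\kappa\|_\Hc+[\kappa]+\|\rho\kappa\|\leq C|\kappa|\quad(\kappa\in K).
\end{equation}
In particular, $\Hc_0=\{u\in\Hc:(u,\kappa)=0\text{ for all }\kappa\in K\}$ is a well defined closed subspace of $\Hc$. The following is the strong positivity of \cite{Dev,DK}.

\begin{lemma}\label{positive}
We have $-(Lu,u)\geq c\|u\|_\Hc^2$ for all $u\in\Hc_0$.
\end{lemma}

\begin{proof}
The form $q(u)=\|\nabla u\|^2-2(\Rm(g_0)\ast u,u)$ is nonnegative on $\Hc$, by linear stability. If the claim fails, \eqref{hardy} gives $u_j\in\Hc_0$ with $\|\nabla u_j\|=1$ and $q(u_j)\to0$. A subsequence converges to some $u\in\Hc_0$, weakly in $\Hc$ and strongly in $L^2_{\rm loc}$. Since $|\Rm(g_0)|\leq C\rho^{-4}$, we get $2(\Rm(g_0)\ast u,u)=1$. Hence $u\neq0$ and $q(u)\leq0$. So $u$ minimizes $q$, and $Lu=0$. By \eqref{K}, $u\in K\cap\Hc_0=\{0\}$, a contradiction.
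\end{proof}

The last proposition of this section contains what the flow argument needs to know about the stationary metrics.

\begin{prop}\label{family}
Let $a,b\in\Bc$.
\begin{enumerate}
\item[(i)] $\|k_a-k_b\|_\Hc+[k_a-k_b]+\|\rho(k_a-k_b)\|\leq C|a-b|$.
\item[(ii)] For each $\kappa\in K$ with $|\kappa|=1$ there is $e\in\Hc$ such that
\[
A_b^*e=0,\qquad\|e-\kappa\|_\Hc\leq C\eta,\qquad\|e\|_\Hc+[e]+\|\rho e\|\leq C.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The tensor $z=k_a-k_b\in\Hc$ solves $\bar Az=0$, where $\bar A=\int_0^1d\Phi_{k_b+\sigma z}\,d\sigma$ is admissible. Put $z^\perp=z-(a-b)\in\Hc_0$. By Lemma \ref{positive} and \eqref{lip},
\[
c\|z^\perp\|_\Hc^2\leq-(Lz,z^\perp)=((\bar A-L)z,z^\perp)\leq C\eta\|z\|_\Hc\|z^\perp\|_\Hc.
\]
For small $\eta$ this yields $\|z\|_\Hc\leq C|a-b|$, and Proposition \ref{weighted} bounds $[z]$.

Next, $V(g_0+h,g_0)=\dv h-\frac12\nabla\tr h+N(h)\nabla h$, with $N$ smooth and $N(0)=0$. Subtracting the equations \eqref{gauge} for $a$ and $b$, and using \eqref{kdecay}, we find that $\tilde z=z-\frac12(\tr z)g_0$ satisfies $|\dv\tilde z|\leq C\rho^{-2}|z|_1$. The map $z\mapsto\tilde z$ is a parallel automorphism, since $n\neq2$. So $\tilde z$ also solves an admissible equation, and Proposition \ref{weighted} bounds $\|\rho\tilde z\|$, hence $\|\rho z\|$.

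(ii) By Lemma \ref{positive} and \eqref{lip}, $-A_b$ is coercive on $\Hc_0$. Also $|(A_bu,\kappa)|=|((A_b-L)u,\kappa)|\leq C\eta\|u\|_\Hc$. The Lax-Milgram lemma gives $e\in\kappa+\Hc_0$ with $\|e-\kappa\|_\Hc\leq C\eta$ and $(A_bu,e)=0$ for all $u\in\Hc_0$.

It remains to test against $\zeta\in K$. For small $s$, let $z=k_{b+s\zeta}-k_b$ and let $\bar A$ be as in (i). Since $z-s\zeta\in\Hc_0$ and $\bar Az=0$, part (i) and \eqref{lip} give
\[
|s(A_b\zeta,e)|=|((A_b-\bar A)z,e)|\leq C[z]\|z\|_\Hc\|e\|_\Hc=O(s^2).
\]
Hence $(A_b\zeta,e)=0$, and so $A_b^*e=0$. Lemma \ref{cokernel} gives the remaining bounds.
\end{proof}

\section{Ricci flow}\label{sec-flow}

\subsection{Short-time estimates}
The following lemma justifies the integrations by parts below.

\begin{lemma}\label{short}
Let $h$ be a solution on $[0,T]$ with $h(0)\in L^2$. With $C_0=C(n)\sup|\Rm(g_0)|$,
\[
\|h(t)\|_{L^p}\leq e^{C_0t}\|h(0)\|_{L^p}\quad(p=2,\infty),\qquad
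\|h(t)\|_{H^j}\leq\frac{C_j}{\min\{t,1\}^{j/2}}\sup_{s\leq t}\|h(s)\|.
\]
Moreover, $h\in C^1((0,T],H^j)$ for every $j$.
\end{lemma}

\begin{proof}
As $\eta_0$ is small, \eqref{Phi} shows that $f=|h|^2$ satisfies
\[
\partial_tf\leq\nabla_i(g^{ij}\nabla_jf)-|\nabla h|^2+2C_0f.
\]
The same holds with $g^{ij}\nabla_i\nabla_jf$ as leading term, since the difference is $O(|h||\nabla h|^2)$. The maximum principle for bounded functions gives the case $p=\infty$.

By Lemma \ref{local}, the derivatives of $h$ are bounded away from $t=0$. We may therefore multiply by $e^{-\lambda\rho}$, $\lambda>0$, and integrate by parts. Young's inequality gives
\[
\frac d{dt}\int_Me^{-\lambda\rho}f\leq(2C_0+C\lambda^2)\int_Me^{-\lambda\rho}f.
\]
Integrating in time and letting $\lambda\to0$ gives the case $p=2$.

The $H^j$ bounds follow by integrating Lemma \ref{local} in $x$, with $r=c_0\min\{\sqrt t,1\}$. The equation then bounds $\partial_th$ and $\partial_t^2h$ in $H^j$, locally uniformly in $t>0$.
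\end{proof}

\subsection{A fixed decomposition of the space of metrics}\label{sec-apriori}
In this subsection, $h$ is a solution on $[0,T]$ with $\|h(t)\|_{L^2\cap L^\infty}<\eta'$ for all $t$. Define
\[
a(t)=\Pi h(t)\in\Bc,\qquad u(t)=h(t)-k_{a(t)},\qquad D(t)=\|u(t)\|_\Hc,\qquad m(t)=\|\rho^{-1}u(t)\|.
\]
For $t>0$ we have $u\in\Hc_0$, $\|u\|_{L^2\cap L^\infty}\leq2\eta$ and $m\leq\min\{D,\|u\|\}$. The functions $D$ and $m$ are continuous on $(0,T]$.

Since $\Phi(k_a)=0$, Lemma \ref{expansion} and Proposition \ref{family}(i) give, for every $b\in\Bc$,
\begin{equation}\label{basic}
\big|(\partial_th-A_bu,\phi)\big|\leq C|a-b|\,D\,\|\phi\|_\Hc+C\int_M\big(|u|_1^2|\phi|+|u||u|_1|\nabla\phi|\big).
\end{equation}
We use this with two kinds of test tensors. If $\phi\in H^1$ and $[\phi]\leq C$, the integral is at most $CD^2$. If $\phi=\psi u$ for a function $\psi$ with $[\psi]\leq C$, it is at most $C\eta D^2$.

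\begin{prop}\label{energy}
The function $\|u\|^2$ is locally Lipschitz on $(0,T]$, and almost everywhere
\[
\frac d{dt}\|u\|^2\leq-cD^2.
\]
If $\psi$ is a function on $M$ with $[\psi]\leq C$, then also $\frac d{dt}\int_M\psi|u|^2\leq CD^2$.
\end{prop}

\begin{proof}
Taking $b=0$ and $\phi\in K$ in \eqref{basic} gives $|\dot a|\leq C(\eta D+D^2)$. By Proposition \ref{family}(i), $t\mapsto\rho k_{a(t)}$ is locally Lipschitz in $L^2$. It is therefore differentiable almost everywhere, with $\|\rho\,\partial_tk_a\|\leq C|\dot a|$. Since $m\leq\min\{D,2\eta\}$,
\[
|(\partial_tk_a,\psi u)|\leq C(\eta D+D^2)\,m\leq C\eta D^2.
\]
Now \eqref{basic} with $b=0$ and $\phi=\psi u$ gives
\[
\frac12\frac d{dt}\int_M\psi|u|^2=(\partial_th-\partial_tk_a,\psi u)\leq(Lu,\psi u)+C\eta D^2.
\]
We always have $(Lu,\psi u)\leq CD^2$. For $\psi=1$, Lemma \ref{positive} gives $(Lu,u)\leq-cD^2$, and we take $\eta$ small.
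\end{proof}

We come to the main step: the distance travelled by the flow after time $s$ is controlled by $u(s)$ alone.

\begin{prop}\label{drift}
For $0<s\leq t\leq T$,
\begin{equation}\label{drift-est}
|a(t)-a(s)|\leq C\Big(m(s)+m(t)+\int_s^tD^2\Big).
\end{equation}
Consequently, $\|h(t)-h(s)\|\leq C\|u(s)\|$.
\end{prop}

\begin{proof}
\emph{Step 1: a time-independent test tensor.} Put $y(\tau)=|a(\tau)-a(s)|$. Choose a unit vector $\kappa\in K$ with $(a(t)-a(s),\kappa)=y(t)$, and let $e$ be given by Proposition \ref{family}(ii) with $b=a(s)$. Since $(A_bu,e)=0$, integrating \eqref{basic} in time gives
\[
|(h(t)-h(s),e)|\leq C\int_s^t(D^2+Dy).
\]
On the other hand, with $z=k_{a(t)}-k_{a(s)}$,
\[
(h(t)-h(s),e)=y(t)+(z,e-\kappa)+(u(t)-u(s),e).
\]
The second term on the right has size at most $\|\rho z\|\|e-\kappa\|_\Hc\leq C\eta\,y(t)\leq\frac12y(t)$. The third has size at most $\|\rho e\|(m(s)+m(t))$. Therefore, for all $s\leq t$,
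\begin{equation}\label{frozen}
y(t)\leq C\Big(m(s)+m(t)+\int_s^tD^2+\int_s^tDy\Big).
\end{equation}

\emph{Step 2: the case $\int_s^tD\leq2$.} Let $E=m(s)+\int_s^tD^2$ and $Y(\tau)=\int_s^\tau Dy$. Apply \eqref{frozen} at time $\tau\in[s,t]$, multiply by $D(\tau)$, and use $m\leq D$:
\[
Y'\leq C(DE+D^2+DY).
\]
Gronwall's lemma gives $Y(t)\leq3Ce^{2C}E$. Inserting this in \eqref{frozen} proves \eqref{drift-est} in this case.

\emph{Step 3: the case $\int_s^tD>2$.} Divide $[s,t]$ into consecutive closed intervals $I_0,\dots,I_N$ such that $\int_{I_j}D=1$ for $j<N$ and $\int_{I_N}D\leq1$. For $j<N$, let $t_j$ be a minimum point of $D$ on $I_j$. Then
\[
m(t_j)\leq D(t_j)=D(t_j)\int_{I_j}D\leq\int_{I_j}D^2.
\]
Step 2 applies to any two consecutive terms of the sequence $s,t_0,\dots,t_{N-1},t$. Adding these estimates gives
\[
|a(t)-a(s)|\leq C\Big(m(s)+m(t)+2\sum_{j<N}m(t_j)+\int_s^tD^2\Big),
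\]
and the sum is at most $\int_s^tD^2$. This proves \eqref{drift-est}.

Finally, Proposition \ref{energy} gives $\|u(t)\|\leq\|u(s)\|$ and $\int_s^tD^2\leq C\|u(s)\|^2$. Hence $|a(t)-a(s)|\leq C\|u(s)\|$, and the last claim follows from $h=k_a+u$ and Proposition \ref{family}(i).
\end{proof}

\subsection{Existence for all time and convergence}

\begin{proof}[Proof of the first part of Theorem \ref{main} when $g_0$ is not flat]
Consider first a solution as in Section \ref{sec-apriori}. Since $\|k_a\|\leq C|a|$, we have $\|u(s)\|\leq C\|h(s)\|$. Proposition \ref{drift} and Lemma \ref{short} give $\|h(t)\|\leq Ce^{C_0s}\|h(0)\|$ for $0<s\leq t$, and we let $s\to0$. The $L^\infty$ norm is bounded by Lemma \ref{short} for $t\leq1$, and by Lemma \ref{local} with $r=c_0$ for $t\geq1$. So there is $C_1\geq1$, independent of $T$, such that
\begin{equation}\label{apriori}
\|h(t)\|_{L^2\cap L^\infty}\leq C_1\|h(0)\|_{L^2\cap L^\infty},\qquad0\leq t\leq T.
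\end{equation}

Choose $\delta$ with $e^{C_0T_0}C_1\delta<\min\{\eta',\eta_1,\epsilon\}$, and let $\|h(0)\|_{L^2\cap L^\infty}<\delta$. Suppose that the solution exists on $[0,T]$ and satisfies \eqref{apriori}; this is trivial for $T=0$. By (S1) and Lemma \ref{short}, it extends to $[0,T+T_0]$ with $\|h(t)\|_{L^2\cap L^\infty}<\eta'$. Hence \eqref{apriori} holds on the longer interval. By induction, the solution exists for all time and satisfies \eqref{apriori}. Each $g(t)$ is uniformly equivalent to $g_0$, hence complete.

We next show that $\|u(t)\|\to0$. By Proposition \ref{energy}, $\|u(t)\|$ is nonincreasing and $\int_1^\infty D^2<\infty$. In particular $D(t_i)\to0$ along some sequence $t_i\to\infty$. For $R\geq1$, let $0\leq\psi_R\leq1$ vanish on $\{\rho\leq R\}$ and equal $1$ on $\{\rho\geq2R\}$, with $[\psi_R]\leq C$. For $t_i\geq s\geq1$, the second part of Proposition \ref{energy} gives
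\[
\|u(t_i)\|^2\leq4R^2D(t_i)^2+\int_M\psi_R|u(s)|^2+C\int_s^\infty D^2.
\]
Letting $i\to\infty$, then $R\to\infty$, then $s\to\infty$ proves the claim.

By Proposition \ref{drift}, $h(t)$ is a Cauchy family in $L^2$. So $a(t)$ converges to some $a_\infty\in\Bc$, and $h(t)=k_{a(t)}+u(t)\to k_{a_\infty}$ in $L^2$. By Lemma \ref{short}, $h(t)$ is bounded in every $H^j$ for $t\geq1$. Interpolation and Sobolev embedding give convergence in $W^{j,p}$ for all $j$ and $2\leq p\leq\infty$. The limit $g_\infty=g_0+k_{a_\infty}$ belongs to $\mathcal U$, so it is ALE and Ricci-flat. By \eqref{apriori}, $\|g_\infty-g_0\|_{L^2\cap L^\infty}\leq C_1\delta<\epsilon$.
\end{proof}

\section{Decay at infinity}\label{sec-decay}

The remaining assertions follow from the interior estimate of Lemma \ref{local}.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $g_0$ be non-flat and $d_{g_0}(x_0,x)\geq\sqrt t$. Then $\sqrt t\leq C\rho(x)$, so Lemma \ref{local} applies with $r=c\sqrt t$. It gives
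\[
|h|^2(x,t)\leq Cr^{-n-2}\int_{t-r^2}^t\|h(s)\|^2\,ds\leq Ct^{-n/2}\sup_{s\geq0}\|h(s)\|^2,
\]
which is \eqref{decay}.

Finally, let $g_0$ be flat. A complete flat manifold with Euclidean volume growth is $\RR^n$. The proofs of Lemmas \ref{local} and \ref{short} apply in any dimension, now with $C_0=0$ and with no restriction on $r$ in terms of $\rho(x)$. Thus $\|h(t)\|_{L^2\cap L^\infty}\leq\|h(0)\|_{L^2\cap L^\infty}$. For $\delta<\min\{\eta_1,\epsilon\}$, (S1) gives a solution for all time. Lemma \ref{local} with $r=c_0\sqrt t$ then yields
\[
\|\nabla^jh(t)\|_{L^\infty(M)}\leq C_j\,t^{-n/4-j/2}\|h(0)\|.
\]
This contains \eqref{decay}. Together with the $H^j$ bounds, it shows that $g(t)\to g_\infty=g_0$ in $W^{j,p}$ for all $j$ and $2<p\leq\infty$.
\end{proof}

\end{document}
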